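\documentclass[jmp,amsmath,amssymb,preprint,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of asymptotic stability, with sharp rates, for standing
waves of a NLS equation with concentrated nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Adami, Noja and Ortoleva on the
asymptotic stability of standing waves for the three-dimensional Schr\"odinger
equation with a focusing point nonlinearity of power $\sigma\in(0,1/\sqrt2)$.
The problem is reduced to one real renewal equation for the modulus of the
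charge, whose kernel has Fourier transform bounded by $\sigma\sqrt2<1$. No
linearized matrix operator, symplectic projection or modulation equation is
used. The original statement needs two corrections: the limiting wave carries a
constant phase, and under the original hypotheses the remainder is $O(t^{-1})$
in $L^2$ but in general not $O(t^{-5/4})$. We prove the rate $t^{-5/4}$ when the
datum also satisfies $|x|^{1/4}u_0\in L^1$, and we show by examples that the
power $1/4$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behaviour of a Schr\"odinger equation in
$\R^3$ whose nonlinearity acts at a single point. Adami, Noja and Ortoleva
\cite{ANO} showed that a solution starting near a standing wave splits into a
standing wave, a free wave and a vanishing remainder. Our aim is to prove this by
an elementary argument, which also determines how fast the remainder decays.

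We first recall the model. The space of finite energy states is
\[
V=\Big\{u\in L^2(\R^3):\ u=\phi_u+\frac{q_u}{4\pi|x|},\ \nabla\phi_u\in L^2(\R^3),\
q_u\in\C\Big\},\qquad \|u\|_V^2=\|\nabla\phi_u\|_{L^2}^2+|q_u|^2 ,
\]
and $q_u$ is called the \emph{charge} of $u$. Given $\nu,\sigma>0$, the equation
is $i\partial_tu=-\Delta\phi_u$ with the boundary condition
$\phi_u(t,0)=-\nu|q_u|^{2\sigma}q_u$. It is understood in the weak sense
\begin{equation}\label{nls}
i\frac{d}{dt}\int u\,\overline\chi\,dx=\int\nabla\phi_u\cdot\nabla\overline{\phi_\chi}\,dx
-\nu|q_u|^{2\sigma}q_u\overline{q_\chi}\qquad\text{for all }\chi\in V .
\end{equation}
For $\sigma<1$ and $u_0\in V$ there is a unique global solution with $u(0)=u_0$.
It is continuous in $V$ and in $L^2$, and it conserves the mass $\|u\|_{L^2}^2$
and the energy $\frac12\|\nabla\phi_u\|_{L^2}^2-\frac{\nu}{2\sigma+2}|q_u|^{2\sigma+2}$
(see \cite{ADFT}, or Sections 3 and 4 of the review \cite{T}). This is the only
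result on \eqref{nls} that we quote. The standing waves are
$e^{i(\omega t+\theta)}\Phi_\omega$, where
\[
\Phi_\omega(x)=\Big(\frac{\sqrt\omega}{4\pi\nu}\Big)^{\frac1{2\sigma}}
\frac{e^{-\sqrt\omega|x|}}{4\pi|x|},\qquad\omega>0 .
\]
Set $\|u\|_{L^1_w}=\int(1+|x|^{-1})|u|\,dx$. The main result is the following.

\medskip\noindent
\textbf{Theorem (Asymptotic stability).}
\emph{Let $\sigma\in(0,1/\sqrt2)$, $\omega_0>0$, $\theta_0\in\R$, and let
$u\in C(\R^+,V)$ solve \eqref{nls} with $u_0\in V\cap L^1_w$. If
$d=\|u_0-e^{i\theta_0}\Phi_{\omega_0}\|_{V\cap L^1_w}$ is small enough, there are
$\omega_\infty>0$, $\gamma_\infty\in\R$ and $\psi_\infty\in L^2(\R^3)$ such that
\begin{equation}\label{resolution}
u(t)=e^{i(\omega_\infty t+\gamma_\infty)}\Phi_{\omega_\infty}+e^{it\Delta}\psi_\infty+r_\infty(t),
\end{equation}
with $\|r_\infty(t)\|_{L^2}=O(t^{-1})$ as $t\to+\infty$. If moreover
$|x|^\beta u_0\in L^1(\R^3)$ for some $\beta\in[0,1/4]$, then
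\[
\|r_\infty(t)\|_{L^2}=O(t^{-1-\beta}).
\]
In particular the remainder is $O(t^{-5/4})$ when $|x|^{1/4}u_0\in L^1(\R^3)$.
The additional moment need not be small.}

\medskip
The main theorem of \cite{ANO} (we refer throughout to the arXiv version) has the
same hypotheses, without the additional moment. It asserts \eqref{resolution}
with $\gamma_\infty=0$ and with the rate $t^{-5/4}$. We do not prove that literal
statement, because it is false on both points. The datum
$e^{i\theta_0}\Phi_{\omega_0}$ shows that the phase is needed (see Remark
\ref{unique}). As for the rate, we have the following.

\medskip\noindent
\textbf{Theorem (Optimality).}
\emph{Let $\sigma,\omega_0,\theta_0$ be as above and $\beta\in[0,1/4)$. There are
data with $d$ arbitrarily small and $|x|^\beta u_0\in L^1(\R^3)$ such that, for
every choice of $\omega_\infty,\gamma_\infty,\psi_\infty$ in \eqref{resolution},}
\[
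\limsup_{t\to+\infty}\ t^{1+\beta}(\log t)^2\,\|r_\infty(t)\|_{L^2}>0 .
\]

\noindent
So $t^{-1}$ is the best power for data in $V\cap L^1_w$, and $|x|^{1/4}$ is the
weakest power weight that gives $t^{-5/4}$. The discrepancy with \cite{ANO} comes
from the last step of Section VII there, where Plancherel's identity is applied
in a weighted space in which it does not hold.

The proof in \cite{ANO} follows the scheme of Soffer and Weinstein \cite{SW} and
of Buslaev and Perelman \cite{BP}. So does the earlier proof by Buslaev, Komech,
Kopylova and Stuart \cite{BKKS} for the one-dimensional model, which assumes more
localization and gives a remainder $O(t^{-1/2})$, and so does the sequel
\cite{ANO2}, which treats some powers above $1/\sqrt2$. We know of no proof along
other lines. In that scheme one computes the resolvent and the generalized kernel
of a non-selfadjoint matrix operator and proves a dispersive estimate for its
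group. One then derives modulation equations by symplectic projection and compares
moving projections with frozen ones.

None of these steps is needed here. We compare the equation with a \emph{linear,
selfadjoint} point interaction, whose strength is the actual strength at some time
$t_1$. The difference $b(t)$ of the two strengths is a real function. By gauge
invariance it satisfies
\[
b=\sigma\,k*b+\text{constant}+\text{source}+\text{quadratic terms},
\]
where $k$ is explicit and $|\wh k|\le\sqrt2$. For $\sigma<1/\sqrt2$ this equation
is solved by iteration, and the constant drops out because $b(t_1)=0$. This gives
the decay of $b$. The phase and the remainder are then obtained from the Fourier
transform of the same equations over $[t,\infty)$.

Several ingredients are borrowed. Volterra equations for the charge are the basis
of the Cauchy theory in \cite{AT,ADFT}. Splitting along the bound state of a fixed
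delta interaction to get a closed integral equation is the method of Costin,
Lebowitz and Rokhlenko \cite{CLR} for linear ionization problems; see also
\cite{CDFM}. The map $v\mapsto v'+v$ below is a Darboux transformation, a tool
used for NLS with a delta potential in \cite{CM}. Majorants and freezing at the
final time come from \cite{BP}. Lemma \ref{energy} is a simple case of the
argument of Cazenave and Lions \cite{CL}, and Lemma \ref{renewal} is a weighted
Paley--Wiener theorem of a classical kind \cite{GLS}; we include both proofs.

Section \ref{sec:prelim} derives the equations for the charge, and Section
\ref{sec:linear} estimates their linear terms. The nonlinear estimate is in
Section \ref{sec:decay}, and Section \ref{sec:stab} completes the proof of
asymptotic stability. The appendix contains the examples proving optimality, which
are not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

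\subsection{Notation and standard tools}

Functions of time are defined on $\R^+$, and
$F_1*F_2(t)=\int_0^tF_1(t-s)F_2(s)\,ds$. We set
\[
\|F\|_T=\sup_{0\le t\le T}(1+t)^{3/2}|F(t)|,\qquad
\wh F_t(\tau)=\int_t^\infty e^{i\tau s}F(s)\,ds,\qquad \wh F=\wh F_0 ,
\]
and, for a function $\Psi$ of the frequency $\tau$,
\[
\|\Psi\|_*^2=\int_0^\infty|\Psi(1+\xi^2)|^2\xi^2\,d\xi
=\frac12\int_1^\infty|\Psi(\tau)|^2\sqrt{\tau-1}\,d\tau .
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] If $F_1,F_2\in L^1(\R^+)$ are bounded by multiples of $t^{-\alpha}$,
$\alpha>0$, then so is $F_1*F_2$. If $F_1$ is such a function with $\alpha=3/2$,
then $\|F_1*F\|_T\le C\|F\|_T$ with $C$ independent of $T$ and $F$. Both claims
follow by splitting the integral at $t/2$.
\item[(F2)] (Spectral radius formula \cite{R}.) For $F\in L^1(\R)$, the convolution
powers satisfy $\|F^{*n}\|_{L^1}^{1/n}\to\sup_\R|\wh F|$.
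\item[(F3)] (Van der Corput's lemma, \cite{St}, Chapter VIII.) If $\varphi$ is real
and smooth, and $\varphi'$ is monotone with $|\varphi'|\ge\Lambda$ on
$[s_0,s_1]\subset(0,\infty)$, then
$|\int_{s_0}^{s_1}s^{-j}e^{i\varphi(s)}ds|\le Cs_0^{-j}/\Lambda$ for $j\ge0$.
\end{itemize}

\subsection{Reduction to the half-line}

Write
\[
u(t,x)=\frac{v(t,|x|)}{4\pi|x|}+u^\perp(t,x),
\]
where $u^\perp$ has zero mean on spheres centred at the origin. This splitting is
orthogonal for both integrals in \eqref{nls}, and $u^\perp\in H^1(\R^3)$ has no
charge. Hence $u^\perp(t)=e^{it\Delta}u^\perp(0)$. For a radial element
$u=v(|x|)/(4\pi|x|)$ of $V$, Hardy's inequality gives $v\in H^1(\R^+)$ and
\[
q_u=v(0),\quad 4\pi\|u\|_{L^2}^2=\|v\|_{L^2}^2,\quad
4\pi\|\nabla\phi_u\|_{L^2}^2=\|v'\|_{L^2}^2,\quad
\|u\|_{L^1_w}=\int_0^\infty(1+y)|v|\,dy .
\]
Multiplying $u$ by a constant we may assume $4\pi\nu=1$. Then, for every
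$\varphi\in H^1(\R^+)$,
\begin{equation}\label{half}
i\frac d{dt}\int_0^\infty v\varphi\,dy=\int_0^\infty v'\varphi'\,dy-a(t)\,v(t,0)\varphi(0),
\qquad a(t):=|v(t,0)|^{2\sigma}.
\end{equation}
The quantities $\|v\|_{L^2}$ and
$\mathcal E=\|v'\|_{L^2}^2-|v(t,0)|^{2\sigma+2}/(\sigma+1)$ are conserved.
Equation \eqref{half} is invariant under
\begin{equation}\label{scaling}
v\mapsto e^{-i\theta}\kappa^{-\frac1{2\sigma}}v(t/\kappa^2,y/\kappa),\qquad
a\mapsto\kappa^{-1}a(t/\kappa^2),
\end{equation}
and this map sends the standing wave with frequency $\kappa^2$ and phase $\theta$
to $e^{it-y}$. So we may assume $\omega_0=1$ and $\theta_0=0$. Since
$\|v\|_{L^2}\le C(\|v\|_{L^1}+\|v'\|_{L^2})$, the datum $v_0=v(0,\cdot)$ satisfies
\[
\|v_0-e^{-y}\|_X\le Cd,\qquad\text{where}\quad
\|v\|_X:=\|v\|_{H^1}+\int_0^\infty(1+y)|v|\,dy .
\]
Until the end of Section \ref{sec:decay}, implicit constants depend only on
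$\sigma$.

\begin{lemma}\label{energy}
As $d\to0$, $\sup_{t\ge0}|a(t)-1|\to0$.
\end{lemma}

\begin{proof}
The number $\varrho=|v(t,0)|^2$ is at most $2\|v\|_{L^2}\|v'\|_{L^2}$. Therefore
\[
\frac{\varrho^2}{4\|v_0\|_{L^2}^2}-\frac{\varrho^{\sigma+1}}{\sigma+1}\le\mathcal E .
\]
As $d\to0$ we have $\|v_0\|_{L^2}^2\to\frac12$ and
$\mathcal E\to\frac12-\frac1{\sigma+1}$. Since $\sigma<1$, the numbers
$\varrho\ge0$ satisfying this inequality stay bounded. Their only possible limit
point is $1$, the unique minimum point of
$\frac{\varrho^2}2-\frac{\varrho^{\sigma+1}}{\sigma+1}$.
\end{proof}

\subsection{Equations for the charge}

Let $\Sn v(\xi)=\int_0^\infty\sin(\xi y)v(y)\,dy$ be the sine transform, and $\Cs$
the cosine transform. For any solution of \eqref{half} with $v_0\in X$, define
\[
q=e^{-it}v(t,0),\qquad z=2e^{-it}\int_0^\infty e^{-y}v\,dy,\qquad h=q-z,\qquad
b=a-1,\qquad g=bq .
\]
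Thus $z$ is the part of the charge carried by the bound state $e^{-y}$, and $h$ is
the rest.

\begin{prop}\label{system}
These functions satisfy
\begin{equation}\label{sys}
\dot z=2ig,\qquad h=f+K*g,
\end{equation}
where, with $W_0=-\Sn(v_0'+v_0)$,
\begin{equation}\label{fK}
f(t)=\frac{2e^{-it}}\pi\int_0^\infty\frac{\xi\,W_0(\xi)}{1+\xi^2}\,e^{-it\xi^2}d\xi,\qquad
K(t)=\frac{e^{-it-i\pi/4}}\pi\int_0^\infty\frac{\sqrt\lambda\,e^{-\lambda t}}{1-i\lambda}\,d\lambda .
\end{equation}
Moreover,
\begin{align}
\tfrac d{dt}|z|^2&=-4b\,\Im(\overline qh),\label{modz}\\
b&=\sigma(|z|^2-1)+2\sigma\Re(\overline qh)+O(b^2+|h|^2)\qquad\text{when }|b|\le\tfrac12 .\label{taylor}
\end{align}
\end{prop}

\begin{proof}
The choice $\varphi=e^{-y}$ in \eqref{half} gives $\dot z=2ig$. Taking for
$\varphi$ sine and cosine transforms of functions in $C_c^\infty(0,\infty)$, we get,
locally in $L^2(d\xi)$,
\begin{equation}\label{sine}
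i\partial_t\Sn v=\xi^2\Sn v-\xi\,v(t,0),\qquad i\partial_t\Cs v=\xi^2\Cs v-a\,v(t,0).
\end{equation}
So $W=-\Sn(v'+v)=\xi\,\Cs v-\Sn v$ solves $i\partial_tW=\xi^2W-\xi e^{it}g$, that is,
\[
W(t,\xi)=e^{-it\xi^2}W_0(\xi)+i\xi\int_0^te^{-i(t-s)\xi^2}e^{is}g(s)\,ds .
\]
An integration by parts and Plancherel's identity give
\[
e^{it}h(t)=-\int_0^\infty e^{-y}(v'+v)\,dy
=\lim_{\delta\downarrow0}\frac2\pi\int_0^\infty\frac{\xi\,W(t,\xi)}{1+\xi^2}\,e^{-\delta\xi^2}d\xi .
\]
Insert the formula for $W$. Rotating the contour to $\xi^2=-i\lambda$, we find that
the kernel acting on $e^{is}g(s)$ is
\[
\frac{2i}\pi\int_0^\infty\frac{\xi^2e^{-(\delta+it)\xi^2}}{1+\xi^2}\,d\xi
=\frac{e^{-i\pi/4}}\pi\int_0^\infty\frac{\sqrt\lambda\,e^{-\lambda t+i\delta\lambda}}{1-i\lambda}\,d\lambda .
\]
It is $O(t^{-1/2})$ uniformly in $\delta$, so \eqref{sys} follows by dominated
convergence.

Next, $\frac d{dt}|z|^2=-4b\,\Im(\overline zq)$ and
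$\overline zq=|q|^2-\overline hq$, which gives \eqref{modz}. Finally,
\eqref{taylor} is the Taylor expansion of the identity
$(1+b)^{1/\sigma}=|q|^2=|z|^2+2\Re(\overline qh)-|h|^2$.
\end{proof}

\section{Spectral and dispersive properties of the linear terms}\label{sec:linear}

\subsection{The kernel}

\begin{lemma}\label{kernel}
For $t>0$ and $\tau\le0$,
\begin{equation}\label{Kbounds}
|K(t)|+(1+|\tau|)|\wh K_t(\tau)|\lesssim\frac{t^{-1/2}}{1+t},\qquad
\|\wh K_t\|_*\lesssim\frac{t^{-1/4}}{1+t}.
\end{equation}
For all real $\tau$, with $\sqrt{1-\tau}=-i\sqrt{\tau-1}$ when $\tau>1$,
\begin{equation}\label{Khat}
\wh K(\tau)=\frac1{1+\sqrt{1-\tau}} .
\end{equation}
The real kernel $k=2\Re K$ satisfies $\wh k(0)=1$ and $|\wh k|\le\sqrt2$.
\end{lemma}

\begin{proof}
Integrating \eqref{fK} in time gives
\[
|\wh K_t(\tau)|\lesssim\int_0^\infty\frac{\sqrt\lambda\,e^{-\lambda t}}{(1+\lambda)(\lambda+|1-\tau|)}\,d\lambda .
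\]
Now $\int_0^\infty\lambda^\alpha(1+\lambda)^{-1}e^{-\lambda t}d\lambda\lesssim t^{-\alpha}(1+t)^{-1}$
for $\alpha=\frac14,\frac12$, and $\|(\lambda+|1-\tau|)^{-1}\|_*=C\lambda^{-1/4}$.
This proves \eqref{Kbounds}. For $\tau<1$, rotating the contour back,
\[
\wh K(\tau)=\frac2\pi\int_0^\infty\frac{\xi^2\,d\xi}{(1+\xi^2)(1-\tau+\xi^2)}=\frac1{1+\sqrt{1-\tau}} .
\]
Both sides of \eqref{Khat} are analytic in the upper half-plane and continuous up
to the real axis, so \eqref{Khat} holds for all real $\tau$.

The function $|\wh k|$ is even. For $\tau\ge0$ put $A=\sqrt{1-\tau}$ and
$B=\sqrt{1+\tau}$, so that $A^2+B^2=2$. Then
\[
\wh k(\tau)=\frac1{1+A}+\frac1{1+B}=\frac2{A+B}.
\]
If $\tau\le1$ then $(A+B)^2=2+2AB\ge2$. If $\tau>1$ then $|A+B|^2=2\tau\ge2$.
\end{proof}

The next lemma is where the threshold $1/\sqrt2$ appears.

\begin{lemma}\label{renewal}
If $\sigma<1/\sqrt2$, then $\|F\|_T\lesssim\|F-\sigma k*F\|_T$ for all $T\ge0$ and
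$F\in C([0,T])$.
\end{lemma}

\begin{proof}
By (F2) there is $n$ such that $J=(\sigma k)^{*n}$ has $\|J\|_{L^1}\le\frac14$. We
have
\[
F=J*F+e,\qquad e=\sum_{l=0}^{n-1}(\sigma k)^{*l}*(F-\sigma k*F).
\]
By (F1), $|J(t)|\lesssim t^{-3/2}$ and $\|e\|_T\lesssim\|F-\sigma k*F\|_T$. Young's
inequality gives $\|F\|_{L^1(0,T)}+\|F\|_{L^\infty(0,T)}\lesssim\|e\|_T$. For
$1\le t\le T$, splitting the convolution at $t/2$,
\[
|J*F(t)|\le Ct^{-3/2}\|F\|_{L^1(0,T)}+\tfrac14(1+t/2)^{-3/2}\|F\|_T .
\]
Hence $\|F\|_T\le C\|e\|_T+2^{-1/2}\|F\|_T$.
\end{proof}

\subsection{The source}

\begin{lemma}\label{source}
One has $|f(t)|\lesssim\|v_0-e^{-y}\|_X(1+t)^{-3/2}$. For $t\ge1$, $\tau\le0$ and
$0\le\beta\le\frac14$,
\begin{equation}\label{fbounds}
|\wh f_t(\tau)|\lesssim\frac{t^{-3/2}}{1+|\tau|}\,\|v_0\|_X,\qquad
\|\wh f_t\|_*\lesssim t^{-1-\beta}\int_0^\infty(1+y)^{1+\beta}|v_0|\,dy .
\end{equation}
\end{lemma}

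\begin{proof}
Let
\[
G(y)=\int_0^\infty e^{-y-s}v_0(s)\,ds-\int_y^\infty e^{y-s}v_0(s)\,ds .
\]
Then $G(0)=0$ and $G'-G=v_0-z(0)e^{-y}$. Hence $G''-G=v_0'+v_0$, so that
$\Sn G=W_0/(1+\xi^2)$, and
\begin{equation}\label{Gbound}
\int_0^\infty(1+y)^{1+\beta}(|G|+|G'|)\,dy\lesssim\int_0^\infty(1+y)^{1+\beta}|v_0|\,dy .
\end{equation}
Use the Gaussian integral
$\int_0^\infty\xi\sin(\xi y)e^{-\zeta\xi^2}d\xi=\frac{\sqrt\pi}4\,y\,\zeta^{-3/2}e^{-y^2/4\zeta}$
with $\zeta=\delta+it$, and let $\delta\downarrow0$. Formula \eqref{fK} becomes
\begin{equation}\label{fG}
e^{it}f(t)=\frac{(it)^{-3/2}}{2\sqrt\pi}\int_0^\infty y\,e^{iy^2/4t}G(y)\,dy .
\end{equation}
Also $|f|\lesssim\|W_0\|_{L^2}$ by \eqref{fK}. So
$|f(t)|\lesssim\|v_0\|_X(1+t)^{-3/2}$. The first claim follows, because $f$ is
linear in $v_0$ and vanishes for $v_0=e^{-y}$.

For $\tau\le0$ the phase $(\tau-1)s+y^2/4s$ has a monotone $s$-derivative of modulus
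at least $1+|\tau|$. So (F3) and \eqref{fG} give the first bound in \eqref{fbounds}.

For the second bound, let $T\ge1$, $j\in\{\frac12,\frac32\}$ and
\[
I(\xi)=\int_T^{2T}s^{-j}e^{i(s\xi^2+y^2/4s)}\,ds,\qquad\xi_0=\frac yT+T^{-1/2}.
\]
For $\xi\ge\xi_0$, (F3) gives $|I|\lesssim T^{-j}\xi^{-2}$. For $\xi\le\xi_0$ we use
$\xi^2d\xi\le\xi_0\,d(\xi^2)$ and Plancherel's identity. Together these yield
\begin{equation}\label{Ibound}
\|\xi I\|_{L^2(\R^+)}^2\lesssim T^{-2j}\xi_0^{-1}+T^{1-2j}\xi_0\lesssim T^{1-2j}\xi_0 .
\end{equation}
Split the integral in \eqref{fG} at $y=T$, and integrate by parts in the outer piece:
\[
s^{-3/2}\int_T^\infty y\,e^{iy^2/4s}G\,dy
=2is^{-1/2}\int_T^\infty\big(e^{iy^2/4s}-e^{iT^2/4s}\big)G'\,dy .
\]
Apply \eqref{Ibound} with $j=\frac32$ to the inner piece and with $j=\frac12$ to the
outer one. We obtain
\begin{align*}
\|\wh f_T-\wh f_{2T}\|_*
&\lesssim\frac1T\int_0^T\Big(\frac yT+T^{-1/2}\Big)^{1/2}y|G|\,dy
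+\int_T^\infty\Big(\frac yT\Big)^{1/2}|G'|\,dy\\
&\lesssim T^{-1-\beta}\int_0^\infty(1+y)^{1+\beta}(|G|+|G'|)\,dy .
\end{align*}
It remains to sum over $T=t,2t,4t,\dots$ and to use \eqref{Gbound}.
\end{proof}

\section{Time decay of the charge}\label{sec:decay}

In this section we show that the strength of the interaction converges.

\begin{theo}\label{decay}
If $d$ is small enough, there is $\kappa_\infty>0$ such that
$|a(t)-\kappa_\infty|\lesssim(1+t)^{-3/2}$.
\end{theo}

The theorem rests on the following a priori estimate.

\begin{prop}\label{apriori}
Let $v$ solve \eqref{half} with $\|v_0-e^{-y}\|_X\le\ep$. Suppose that $b(T)=0$ and
that $\mu:=\ep+\|b\|_T\le\frac12$. Then $\|b\|_T\lesssim\ep+\mu^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{decay}]
The majorant
\[
M(T)=\sup_{0\le t\le t_1\le T}(1+t)^{3/2}|a(t)-a(t_1)|
\]
is continuous and $M(0)=0$. Fix $\ep\le\frac14$. Given $t_1\le T$, apply
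\eqref{scaling} with $\kappa=a(t_1)$ and $\theta=0$. The new solution has
\[
b(t)=\kappa^{-1}\big(a(t/\kappa^2)-a(t_1)\big),\qquad b(\kappa^2t_1)=0 .
\]
By Lemma \ref{energy}, $\kappa\to1$ as $d\to0$, uniformly in $t_1$. So for small $d$
the new datum is within $\ep$ of $e^{-y}$ in $X$, and $\|b\|_{\kappa^2t_1}$ is within
a factor $2$ of $\sup_{t\le t_1}(1+t)^{3/2}|a(t)-a(t_1)|$. Proposition \ref{apriori}
then gives
\[
M(T)\le C\big(\ep+M(T)^2\big)\qquad\text{whenever }M(T)\le\tfrac18 .
\]
If $\ep$ is small, continuity forces $M(T)\le2C\ep$ for all $T$. Hence $a$ has a
limit $\kappa_\infty$ close to $1$, and we conclude by letting $t_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We work on $[0,T]$. There $|b|\le\frac12$, so $q$ is bounded and
$\|g\|_T\lesssim\mu$. Also $\|f\|_T+|z(0)-1|\lesssim\ep$. From \eqref{sys} and (F1) we
get, in turn,
\[
\|h\|_T\lesssim\mu,\qquad|q-1|\le|z-1|+|h|\lesssim\mu,\qquad\|g-b\|_T\lesssim\mu^2 .
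\]
Since $\overline qh-K*b=(\overline q-1)h+f+K*(g-b)$, it follows that
\[
\|\overline qh-K*b\|_T\lesssim\ep+\mu^2 .
\]
By \eqref{modz}, $\big||z(t)|^2-|z(T)|^2\big|\lesssim\mu^2(1+t)^{-2}$. In particular,
taking $t=0$, the constant $c=\frac\sigma{1-\sigma}(|z(T)|^2-1)$ satisfies
$|c|\lesssim\ep+\mu^2$. As $b$ is real, \eqref{taylor} now reads
\[
b=\sigma k*b+(1-\sigma)c+e,\qquad\|e\|_T\lesssim\ep+\mu^2 .
\]
Put $F=b-c$. Since $\int_0^\infty k=1$,
\[
F-\sigma k*F=e-\sigma c\int_t^\infty k(s)\,ds .
\]
The last integral equals $2\Re\wh K_t(0)$, so it is $O((1+t)^{-3/2})$ by
\eqref{Kbounds}. Lemma \ref{renewal} gives $\|F\|_T\lesssim\ep+\mu^2$. Finally
$b(T)=0$ means that $b(t)=F(t)-F(T)$, and so $\|b\|_T\le2\|F\|_T$.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}

From now on constants may depend on the solution. Apply \eqref{scaling} with
$\kappa=\kappa_\infty$ and keep the same notation for the new solution. By Theorem
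\ref{decay}, Lemma \ref{source} and \eqref{sys}, the functions $b,g,h$ are
$O((1+t)^{-3/2})$. So $z$ and $q$ have a common limit, of modulus one. We choose
$\theta$ in \eqref{scaling} so that this limit is $1$, and we set $p=q-1$. By
\eqref{sys} and \eqref{modz},
\[
p=O(t^{-1/2}),\qquad|z|^2-1=O(t^{-2}).
\]
Together with \eqref{taylor} this gives, for $t\ge1$,
\begin{equation}\label{errors}
|g-b|+|b-2\sigma\Re h|\lesssim\big||z|^2-1\big|+t^{-3/2}|p|+t^{-3}\lesssim t^{-2}.
\end{equation}

Now take the Fourier transform of $h=f+K*g$ over $[t,\infty)$. By Fubini's theorem,
\begin{equation}\label{tail}
\wh h_t=\wh f_t+\rho_t+\wh K\,\wh g_t,\qquad
\rho_t(\tau):=\int_0^te^{i\tau s}g(s)\wh K_{t-s}(\tau)\,ds .
\end{equation}
From \eqref{Kbounds}, \eqref{fbounds} and (F1),
\begin{equation}\label{rho}
|\wh f_t(\tau)|+|\rho_t(\tau)|\lesssim\frac{t^{-3/2}}{1+|\tau|}\quad(\tau\le0),
\qquad\|\rho_t\|_*\lesssim t^{-5/4}.
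\end{equation}
Write $\approx$ for equality up to a term whose $L^2(d\tau)$ norm is $O(t^{-3/2})$.
By \eqref{errors} and Plancherel's identity,
\[
\wh g_t(\tau)\approx\wh b_t(\tau)\approx\sigma\wh h_t(\tau)+\sigma\overline{\wh h_t(-\tau)} .
\]
On $\tau<0$, \eqref{tail} and \eqref{rho} give $\wh h_t\approx\wh K\,\wh b_t$. There
$\wh K$ is real by \eqref{Khat}, and $\overline{\wh b_t(-\tau)}=\wh b_t(\tau)$ because
$b$ is real. The last display then determines $\wh h_t$ on $\tau>0$ as well:
\begin{equation}\label{m}
\wh h_t\approx m\,\wh b_t\ \text{ on }\R,\qquad
m(\tau)=\begin{cases}\wh K(\tau),&\tau<0,\\ \sigma^{-1}-\wh K(-\tau),&\tau>0.\end{cases}
\end{equation}
The multiplier $m$ is bounded and \emph{real}. This is what makes the phase converge
quickly.

\begin{lemma}\label{phase}
One has $p(t)=O(t^{-3/2})$.
\end{lemma}

\begin{proof}
Since $m$ is real and $\|\wh b_t\|_{L^2}=O(t^{-1})$, \eqref{m} gives
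\[
\Im\int_t^\infty bh\,ds=\frac1{2\pi}\Im\int_\R(\wh h_t-m\wh b_t)\,\overline{\wh b_t}\,d\tau=O(t^{-5/2}).
\]
As $bph=O(t^{-7/2})$, integrating \eqref{modz} yields $|z|^2-1=O(t^{-5/2})$. So the
integral over $[t,\infty)$ of the left side of \eqref{errors} is $O(\eta(t))$, where
\[
\eta(t)=t^{-3/2}+\int_t^\infty s^{-3/2}|p(s)|\,ds .
\]
At $\tau=0$, \eqref{tail} and \eqref{rho} say that
$\wh h_t(0)=\frac12\wh g_t(0)+O(t^{-3/2})$. Hence
\[
\wh g_t(0)=\wh b_t(0)+O(\eta),\qquad
\wh b_t(0)=2\sigma\Re\wh h_t(0)+O(\eta)=\sigma\wh b_t(0)+O(\eta).
\]
Since $\sigma\ne1$, we get $\wh g_t(0)=O(\eta)$. By \eqref{sys},
$p(t)=h(t)-2i\wh g_t(0)=O(\eta(t))$. Starting from $p=O(t^{-1/2})$, this bound gives
first $p=O(t^{-1})$ and then $p=O(t^{-3/2})$.
\end{proof}

\begin{lemma}\label{remainder}
For $\tau\ge1$ let $N(\tau)=\dfrac{m(\tau)-2/\tau}{m(\tau)-\wh K(\tau)}$. Then $N$ is
bounded, $\inf_{\tau\ge2}|N|>0$, and
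\[
\|\wh p_t-N\wh f_t\|_*\lesssim t^{-5/4}\qquad(t\ge1).
\]
\end{lemma}

\begin{proof}
For $\tau\ge1$ we have $|\wh K|\le1$ and $m\ge\sigma^{-1}-(\sqrt2-1)>1$. This proves
the claims on $N$. Write $p=h+(z-1)$, and integrate by parts in the transform of
$z-1$, which is $O(t^{-3/2})$ by Lemma \ref{phase}. Using $\dot z=2ig$ and
\eqref{tail},
\[
\wh p_t=\wh f_t+\rho_t+\Big(\wh K-\frac2\tau\Big)\wh g_t+O\big(t^{-3/2}\tau^{-1}\big).
\]
On the other hand, \eqref{tail} and \eqref{m} give
$\wh g_t\approx(\wh f_t+\rho_t)/(m-\wh K)$ on $\tau\ge1$. By \eqref{Khat},
$|\wh K-2/\tau|=\tau^{-1/2}$ there, and $\|\tau^{-1/2}\Psi\|_*\le\|\Psi\|_{L^2}$ for
every $\Psi$. Since also $\|\tau^{-1}\|_*<\infty$, we obtain
\[
\|\wh p_t-N(\wh f_t+\rho_t)\|_*\lesssim t^{-3/2},
\]
and \eqref{rho} concludes the proof.
\end{proof}

\begin{proof}[Proof of the asymptotic stability theorem]
Both $v$ and $e^{it-y}$ satisfy the first equation in \eqref{sine}, and their
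boundary values differ by $e^{it}p$. Hence
\[
e^{it\xi^2}\,\Sn\big(v-e^{it-y}\big)(\xi)+i\xi\,\wh p_t(1+\xi^2)
\]
does not depend on $t$. It belongs to $L^2(\R^+)$ by Lemmas \ref{source} and
\ref{remainder}, so it equals $\Sn\psi$ for some $\psi\in L^2(\R^+)$. On the radial
function $\psi(|x|)/(4\pi|x|)$, the group $e^{it\Delta}$ acts by multiplying
$\Sn\psi$ by $e^{-it\xi^2}$. So, in the present normalization, \eqref{resolution}
holds with $\omega_\infty=1$, $\gamma_\infty=0$,
$\psi_\infty=\psi(|x|)/(4\pi|x|)+u^\perp(0)$, and
\begin{equation}\label{final}
\pi\sqrt2\,\|r_\infty(t)\|_{L^2}=\|\wh p_t\|_*=\|N\wh f_t\|_*+O(t^{-5/4}).
\end{equation}
If $|x|^\beta u_0\in L^1(\R^3)$, which for $\beta=0$ is part of the hypothesis, then
$(1+y)^{1+\beta}v_0\in L^1(\R^+)$. By \eqref{fbounds} the right side of \eqref{final}
is $O(t^{-1-\beta})$. Undoing the normalizations gives the theorem.
\end{proof}

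\begin{rmk}\label{unique}{\em
A solution has at most one decomposition \eqref{resolution} with
$\|r_\infty(t)\|_{L^2}\to0$. Indeed $e^{-it\Delta}\Phi_\omega\rightharpoonup0$, so
$\psi_\infty$ is the weak limit of $e^{-it\Delta}u(t)$. Then $\Phi_{\omega_\infty}$ is
the limit of $|u(t)-e^{it\Delta}\psi_\infty|$, and $e^{i\gamma_\infty}$ is determined
in turn.}
\end{rmk}

\appendix
\section{Optimality of the decay rate}

Here we prove the optimality theorem. The idea is to surround the standing wave with
thin distant shells, which reach the origin and are scattered only at late times. We
may assume $4\pi\nu=\omega_0=1$ and $\theta_0=0$. Fix $\beta\in[0,\frac14)$ and a real
nonzero $\chi\in C_c^\infty(0,1)$. Take $u_0=v_0(|x|)/(4\pi|x|)$, with
\[
v_0(y)=e^{-y}+\ep\sum_{n\ge1}c_n\,\chi(y-2^n),\qquad c_n=n^{-2}\,2^{-(1+\beta)n}.
\]
Then $d=O(\ep)$ and $|x|^\beta u_0\in L^1(\R^3)$. Let $\ep>0$ be small. By Remark
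\ref{unique} it suffices to consider the decomposition found in Section
\ref{sec:stab}. After the normalization made there, the datum is a nonzero multiple of
the real function $v_0(y/\kappa_\infty)$. As $f$ is linear in the datum, a lower bound
for $\wh f_t$ may be proved for this real datum instead. Put $Y_n=\kappa_\infty2^n$.

We compute $\Psi(\xi)=W_0(\xi)/(1+\xi^2)$ in two ways. First, from $W=\xi\,\Cs v-\Sn v$,
\[
\Psi(\xi)=\Psi_0(\xi)+\Re\Big(\Gamma(\xi)\sum_{n\ge1}c_ne^{iY_n\xi}\Big),\qquad
\Gamma(\xi)=\frac\ep{\xi-i}\int_0^\infty e^{i\xi y}\chi(y/\kappa_\infty)\,dy ,
\]
where $\Psi_0$ is smooth. The function $\Gamma$ is real analytic and not identically
zero, so we can choose $\varphi\in C_c^\infty(1,2)$ with $\int\varphi\,\Gamma\,d\xi=2$.
Apart from $Y_n$ itself, all the frequencies $0$ and $\pm Y_l$ are at distance at least
$Y_n/2$ from $Y_n$. Two integrations by parts give
\begin{equation}\label{lacunary}
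\int\varphi(\xi)\,e^{-iY_n\xi}\,\Psi(\xi)\,d\xi=c_n+O(Y_n^{-2}).
\end{equation}

Second, \eqref{fK} says that
$e^{it}f(t)=\frac1\pi\int_0^\infty e^{-itE}\Psi(\sqrt E)\,dE$. Since $\Psi$ is real,
the right side is conjugated when $t$ changes sign. It is therefore integrable on $\R$,
and Fourier inversion gives $\Psi(\xi)=\Re\wh f(1+\xi^2)$. With $t_n=Y_n/8$, write this as
\[
\Psi(\xi)=\Re\wh f_{t_n}(1+\xi^2)+\Re\int_0^{t_n}e^{is(1+\xi^2)}f(s)\,ds .
\]
For $0\le s\le t_n$ and $1\le\xi\le2$, the phases $\pm s\xi^2-Y_n\xi$ have
$\xi$-derivative of modulus at least $Y_n/2$, and second derivative $O(Y_n)$. Integrating
by parts twice in $\xi$ and using $f\in L^1$, we see that the last term contributes
$O(Y_n^{-2})$ to \eqref{lacunary}. Since $|N|$ is bounded below for $\tau\ge2$,
\[
c_n\lesssim\|\wh f_{t_n}(1+\xi^2)\|_{L^2(1,2)}+Y_n^{-2}\lesssim\|N\wh f_{t_n}\|_*+Y_n^{-2}.
\]
By \eqref{final}, $c_n\lesssim\|r_\infty(t_n)\|_{L^2}+t_n^{-5/4}$. Because
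$\beta<\frac14$, we have $t_n^{-5/4}=o(c_n)$. Hence for large $n$
\[
\|r_\infty(t_n)\|_{L^2}\gtrsim c_n\gtrsim t_n^{-1-\beta}(\log t_n)^{-2},
\]
which proves the theorem. \hfill$\square$

\end{document}
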